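\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,slashed,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\D}{\mathscr D}
\newcommand{\wDs}{\widehat{\mathscr D}^\star}
\newcommand{\td}{\tilde d}
\newcommand{\tdelta}{\tilde\delta}
\newcommand{\tDelta}{\tilde\Delta}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\KK}{{:}K{:}}

\begin{document}

\title[The Proca problem via the metric cone]
{The Poincar\'e--Einstein Proca Problem for Forms via the Metric Cone}
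\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover, Latini and Waldron solved the higher form Proca equations on a
Poincar\'e--Einstein manifold, to all orders at conformal infinity, by an
explicit operator on tractor forms. We give a short proof of their theorem. It
consists of a computation of the Hodge Laplacian on a cone, an explicit
coclosed extension of the boundary data, and Lagrange interpolation. The same
argument yields the product formula, uniqueness and the massless cases. One
further step gives the log solutions at all remaining weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On hyperbolic space, the Poisson transform builds eigenfunctions of the
Laplacian out of data on the sphere at infinity. On a curved space there is
usually no closed formula of this kind, but the expansion of a solution at
infinity can still be computed locally. Such expansions underlie both the
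scattering approach to conformal invariants~\cite{GZ} and the AdS/CFT
correspondence.

Let $M$ be a manifold of dimension $n+1\geq3$ with boundary $\Sigma$, interior
$M^+$ and boundary defining function $r$. A Riemannian metric $g^o$ on $M^+$
is \emph{Poincar\'e--Einstein} if $\operatorname{Ric}^{g^o}=-ng^o$ and
$g=r^2g^o$ is a smooth metric on $M$. The \emph{Proca system} for a $k$-form
$u$ on $M^+$ is
\begin{equation}\label{proca}
\delta d\,u=m^2u,\qquad \delta u=0,\qquad m^2=(w+k)(n+w-k).
\end{equation}
Here $\delta$ is minus the formal adjoint of $d$ for $g^o$, and
$w\in\mathbb C$ is called the weight. The boundary problem prescribes
$r^{w+k}u$ along $\Sigma$.

Aubry and Guillarmou~\cite{AG} constructed expansions of forms at infinity by
a recursion, and found the operators of Branson and Gover~\cite{BG} as the
obstructions to smoothness. Fischmann and Somberg~\cite{FS} solved this
recursion when the boundary is Einstein. For a general boundary, the main
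theorem of Gover, Latini and Waldron~\cite[Theorem~5.16]{GLW} gives a closed
formula. They rewrite~\eqref{proca} as a system for a tractor form, and show
that for $n+2w\notin\mathbb Z_{\geq1}$ and $w\neq-k,k-n$ it is solved to all
orders by
\begin{equation}\label{formula}
\A=\Pi\,\KK\,\A_0 .
\end{equation}
Here $\A_0$ extends the boundary data, $\Pi$ is a second order operator, and
$\KK$ is the Bessel series of Gover and Waldron~\cite{GW}. Their proof uses
the extension theory of~\cite{GW} together with an exterior tractor calculus
of commutation relations, splitting operators and boundary
projectors~\cite[Sections~3 and~4]{GLW}.

We prove the theorem without that calculus. The results are as follows.
\begin{itemize}
\item Theorem~\ref{main} establishes~\eqref{formula} in full. It also shows
that the solution is unique and equals $\KK\A_0$. In this form it holds at
the massless weights $w=-k,k-n$ as well.
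\item The same proof identifies~\eqref{formula} with a product of second
order operators on ordinary forms (Corollary~\ref{forms}). This includes the
weight $w=k-n-1$, which is left out of~\cite[Theorem~5.32]{GLW}.
\item Theorem~\ref{logs} treats all weights with $n+2w\in\mathbb Z_{\geq1}$,
massive or massless, by a single construction with log terms.
\end{itemize}
We do not revisit the holographic formul\ae\ for detour and Q-operators
in~\cite[Section~6]{GLW}.

The method is to regard $\KK$ as a function of a single operator $L$, which is
triangular for the filtration by order of vanishing at $\Sigma$. The partial
sums of $\KK$ are Lagrange interpolation polynomials in $L$, written in
Newton's form (Lemma~\ref{interp}). On the cone over $g^o$, the tractor
constraints just say that $\A$ is a coclosed form, and on such forms both $L$
and $m^2\Pi$ are $\delta d$ (Lemma~\ref{cone}). Finally, every boundary datum
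has a coclosed extension which can be written down (Lemma~\ref{extension}).
The theorem follows from these three facts in a few lines.

Several of the ideas have earlier sources. The closest is the tractor-free
second proof of the product formula in~\cite[Section~5.2]{GLW}. That proof
uses the same triangularity on coclosed forms, but does not
address~\eqref{formula}, the massless weights or log terms. Products of this
type appear in~\cite{Lo,FH} and, for filtered bundles, in~\cite{CS}. The
identities of Lemma~\ref{cone} are known: the first is a form of the
$\mathfrak{sl}(2)$ relation of~\cite{GW}, and the others correspond
to~\cite[Proposition~5.4, Lemmas~5.14 and~5.30]{GLW}. We derive them directly
from the definitions. Gover and \v Silhan~\cite{GS} compute with tractor forms
in an Einstein scale, and Vasy~\cite{Va} studies the form Laplacian through
the cone. Log terms are handled by Frobenius' device of differentiating in the
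exponent.

\section{Tractor forms and extension problems}\label{setup}

Sections~\ref{tractors} and~\ref{problem} define the symbols
in~\eqref{formula} and state the problem. Section~\ref{products} contains the
linear algebra that we need.

\subsection{Conventions}
Exterior and interior multiplication are written $\varepsilon$ and $\iota$.
The Einstein condition gives $|dr|_g=1$ along $\Sigma$. The induced metric is
$g_\Sigma$, with divergence $\delta_\Sigma$. Forms on $\Sigma$ are identified
with forms along $\Sigma$ that are killed by $\iota_g(dr)$. The \emph{scale}
$\sigma$ is the density of weight one represented by $r$ for the metric $g$,
and by $1$ for $g^o$. We fix $k$ and $w$ and put
\[
N=n+2w,\qquad \mu_\alpha=(w+k-\alpha)(n+w-k-\alpha).
\]
Thus $\mu_0=m^2$ and
\begin{equation}\label{gap}
\mu_0-\mu_\alpha=\alpha(N-\alpha).
\end{equation}
The parameter $h_0$ of~\cite{GLW} is $N+1$.

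\subsection{Tractor forms}\label{tractors}
We use the standard ambient description of tractors~\cite{CG,BG}. The ambient
space contains the bundle $\mathcal Q$ of metrics in the conformal class as a
hypersurface, and its Euler field $X$ satisfies $\nabla X=\mathrm{id}$. Write
$\td$, $\tdelta$ and $\tDelta=\td\tdelta+\tdelta\td$ for the ambient exterior
derivative, divergence and form Laplacian. A \emph{tractor $k$-form of weight
$w$}, written $\A\in\Gamma\cT^k[w]$, is an ambient $k$-form along $\mathcal Q$
with $\nabla_X\A=w\A$. The Einstein metric determines the parallel \emph{scale
tractor} $I$, with $I\cdot X=\sigma$.

In terms of the Branson--Gover operator
$\slashed D=(n+2w-1)\nabla-X\tDelta$, the operators of~\cite{GLW} are
\begin{gather*}
x=\sigma,\qquad y=-I\cdot\slashed D=\sigma\tDelta-(n+2w-1)\nabla_I,\\
\D_{[3]}=\td\,\varepsilon(X)\varepsilon(I),\qquad
\D^\star_{[3]}=\tdelta\,\iota(X)\iota(I),\qquad Z=\D^\star_{[3]}\D_{[3]} .
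\end{gather*}
Here $\td\,\varepsilon(X)$ and $\tdelta\,\iota(X)$ are the exterior and
interior double D-operators. These formul\ae\ may be evaluated on any
homogeneous extension off $\mathcal Q$~\cite{BG}. They define differential
operators on $M$ with coefficients smooth up to $\Sigma$.\footnote{The
operator $y$ is $-I\cdot D$, with $D$ the Thomas operator, plus $\sigma$ times
an algebraic action of the ambient curvature. For $n\neq3$ this curvature is a
natural tractor. For $n=3$ it depends on the ambient metric, and the choice
made in~\cite{GLW}, following~\cite{Go}, is the curvature of~\eqref{ambient}.
Its components are the Weyl tensor, the Cotton tensor, and $\sigma^{-1}$ times
a contraction of the Cotton tensor with $\nabla\sigma$. So $y$ is smooth in
this case too.} The operator $x$ raises the weight by one, $y$ lowers it by
one, and $Z$ preserves it.

Given a metric $g$ in the conformal class, a tractor form killed by $\iota(X)$
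is a pair $(A,\phi)$ consisting of a $k$-form and a $(k-1)$-form. For the
metric $\Omega^2g$ the same tractor is the pair
\begin{equation}\label{change}
\big(\Omega^{w+k}A,\ \Omega^{w+k-2}(\phi-\iota_g(d\log\Omega)A)\big).
\end{equation}
On such tractors the conformally invariant operator $\wDs$, a normalisation of
$\iota(\slashed D)$, is given by
\begin{equation}\label{Dhat}
\wDs(A,\phi)=\big(\delta_gA+(n+1+w-k)\phi,\ -\delta_g\phi\big).
\end{equation}

\subsection{The extension problem}\label{problem}
A \emph{boundary datum} is a pair $(a,\phi)$ of forms on $\Sigma$, of degrees
$k$ and $k-1$, killed by the operator $\wDs$ of $\Sigma$. This means
\begin{equation}\label{datum}
\delta_\Sigma a=\nu\phi,\qquad\delta_\Sigma\phi=0,\qquad\text{where }
\nu=k-n-w .
\end{equation}
For $w\neq k-n$, the form $a$ is arbitrary and determines $\phi$. We view the
datum as the section of $\cT^k[w]|_\Sigma$ given by the same pair for $g$. The
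following is~\cite[Problem~5.13]{GLW}.

\begin{problem}\label{prob}
Given a boundary datum and $\ell\geq0$, find $\A\in\Gamma\cT^k[w]$ with
$\A|_\Sigma=(a,\phi)$ that satisfies the \emph{tractor Proca equations to
order $\ell$}:
\begin{gather}
y\A=O(\sigma^\ell),\label{wave}\\
\iota(I)\A=\iota(X)\A=\wDs\A=0.\label{constraints}
\end{gather}
A solution of infinite order is a sequence of solutions $\A^{(\ell)}$ of order
$\ell$ with $\A^{(\ell+1)}-\A^{(\ell)}=O(\sigma^{\ell+1})$.
\end{problem}

In~\eqref{formula}, the operator $\Pi$ is $Z/\mu_0$, and $\KK$ is the series
with partial sums
\begin{equation}\label{K}
K_\ell=\sum_{j=0}^\ell\frac{x^jy^j}{j!\,(N-1)(N-2)\cdots(N-j)} .
\end{equation}

\subsection{Product solutions}\label{products}

\begin{lemma}\label{interp}
Let $F_0\supset F_1\supset\cdots$ be vector spaces, and let $L$ be an
endomorphism of $F_0$ with $(L-\mu_j)F_j\subset F_{j+1}$ for all $j$. Suppose
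that $\mu_1,\dots,\mu_\ell\neq\mu_0$. Then
\begin{equation}\label{newton}
P_\ell:=\prod_{j=1}^\ell\frac{L-\mu_j}{\mu_0-\mu_j}
=\sum_{j=0}^\ell\ \prod_{i=1}^j\frac{L-\mu_{i-1}}{\mu_0-\mu_i}.
\end{equation}
Given $f\in F_0$, the conditions $f'-f\in F_1$ and
$(L-\mu_0)f'\in F_{\ell+1}$ hold for $f'=P_\ell f$, and they determine $f'$
modulo $F_{\ell+1}$.
\end{lemma}

\begin{proof}
The $j$th summand is $P_{j-1}(L-\mu_0)/(\mu_0-\mu_j)=P_j-P_{j-1}$, so the sum
telescopes. In particular $P_\ell-1$ is a polynomial multiple of $L-\mu_0$,
whence $P_\ell f-f\in F_1$. Applying the factors of $P_\ell$ in turn shows
that $P_\ell F_1\subset F_{\ell+1}$. Hence
$(L-\mu_0)P_\ell f=P_\ell(L-\mu_0)f\in F_{\ell+1}$. If $f'$ satisfies both
conditions, then $f'\equiv P_\ell f'\equiv P_\ell f$ modulo $F_{\ell+1}$.
\end{proof}

\section{Exterior calculus in the Einstein scale}\label{calculus}

We make two computations, one over the interior and one near the boundary.

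\subsection{The metric cone}
Over $M^+$ the ambient metric is the product of a line with the Ricci-flat
cone over $g^o$ (see \cite{Go,GS}):
\begin{equation}\label{ambient}
ds^2-dt^2+t^2g^o,\qquad X=s\partial_s+t\partial_t,\qquad
\mathcal Q=\{s=t>0\}.
\end{equation}
Here $\sigma=s$ and $I=ds$. We extend every tractor form off $\mathcal Q$ so
that it is independent of $s$. Then $x$ becomes multiplication by $t$, and
\[
xy=t^2\tDelta .
\]
Put $c=w+k$. The Lie derivative along $X$ acts on $k$-forms as $\nabla_X+k$,
so a tractor form of weight $w$ is
\begin{equation}\label{split}
\A=t^cu+t^{c-1}dt\wedge v+ds\wedge\B,
\end{equation}
where $u,v$ are forms on $M^+$ and $\B$ is a form on the cone. We write
$\pi\A=u$. From now on we \emph{identify a $k$-form $u$ on $M^+$ with the
tractor form $t^cu$}. In the splitting determined by $g^o$, the cotangent
summand of the tractor bundle is the orthogonal complement of $X$ and $I$. So
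this tractor is the pair $(u,0)$ for $g^o$.

\begin{lemma}\label{cone}
Let $L=xy+\mu_0$, acting on tractor $k$-forms of weight $w$. Over $M^+$ the
following hold.
\begin{enumerate}[\upshape(i)]
\item If $\alpha\in\mathbb C$ and $\cC$ has weight $w-\alpha$, then
$(L-\mu_\alpha)\sigma^\alpha\cC=\sigma^{\alpha+1}y\,\cC$.
\item The solutions of~\eqref{constraints} are the forms $u$ with
$\delta u=0$. On these, $L=\delta d$.
\item $Z=\delta d\,\pi$ and $LZ=ZL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $t^\alpha$ has gradient $-\alpha t^{\alpha-1}\partial_t$ and
Laplacian $-\alpha(\alpha+n)t^{\alpha-2}$. Also
$t\nabla_{\partial_t}\cC=(w-\alpha)\cC$. The Leibniz rule gives
\[
t^2\tDelta(t^\alpha\cC)=t^{\alpha+2}\tDelta\cC-\alpha(N-\alpha)t^\alpha\cC,
\]
which is the claim, by~\eqref{gap}.

(ii) The first two constraints say that $\B=0$ and $v=0$ in~\eqref{split}.
By~\eqref{Dhat} for $g^o$, the third then says that $\delta u=0$. The ambient
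volume element is $t^{n+1}ds\,dt\,\vol_{g^o}$, so for a $p$-form $\eta$ on
$M^+$,
\begin{align*}
\tdelta(t^b\eta)&=t^{b-2}\delta\eta,\\
\tdelta(t^{b-1}dt\wedge\eta)&=-(b+n-2p)t^{b-2}\eta-t^{b-3}dt\wedge\delta\eta .
\end{align*}
Whenever $\B=0$ we have $\td\A=t^cdu+t^{c-1}dt\wedge(cu-dv)$, and therefore
\begin{equation}\label{deltad}
t^2\tdelta\td\A=t^c\big(\delta du-\mu_0u+(n+w-k)dv\big)
-t^{c-1}dt\wedge\delta(cu-dv).
\end{equation}
If also $v=0$ and $\delta u=0$, then $\tdelta\A=0$, and~\eqref{deltad} reads
$Lu=\delta du$.

(iii) The operator $\varepsilon(X)\varepsilon(I)$ is multiplication by
$t\,ds\wedge dt$. Hence
\[
\D_{[3]}\A=t^{c+1}ds\wedge dt\wedge du,\qquad
Z\A=\tdelta(t^{c+2}du)=t^c\delta du .
\]
This form is coclosed, so $LZ\A=(\delta d)^2u$ by (ii). In computing $\pi L\A$
we may take $\B=0$, because $\tDelta$ commutes with $\varepsilon(ds)$. The
form $\pi(t^2\td\tdelta\A)$ is exact, because $\pi$ is pullback to $s=t=1$.
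So~\eqref{deltad} shows that $\pi L\A-\delta du$ is exact, and
$ZL\A=(\delta d)^2u$ as well.
\end{proof}

Identities between smooth tractors extend to $\Sigma$ by continuity. Put
\[
F_j=\sigma^j\,\Gamma\cT^k[w-j]\subset\Gamma\cT^k[w].
\]
Then
\begin{equation}\label{triangular}
(L-\mu_j)F_j\subset F_{j+1},\qquad ZF_j\subset F_j .
\end{equation}
The first inclusion is (i). The second holds because the formula for $Z$ in
(iii) is the same at every weight, so that $Z$ commutes with $\sigma$.
Equation~\eqref{wave} says that $(L-\mu_0)\A\in F_{\ell+1}$.

\subsection{Boundary conditions}
By~\eqref{change}, the tractor identified with $u$ is given for the metric $g$
by the pair
\begin{equation}\label{slots}
\big(A,\ -r^{-1}\iota_g(dr)A\big),\qquad A=r^{w+k}u .
\end{equation}

Raising indices and multiplying by the volume element turns a form $u$ into a
multivector density $\bar u$. It turns $\delta$ into the coordinate divergence
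$\partial_i\bar u^{i\cdots}$, which does not involve the metric. We use $g^o$
for this on $M^+$, and $g_\Sigma$ on $\Sigma$. Fix a collar
$[0,r_0)\times\Sigma$ with first coordinate $r$. For $\beta\in\mathbb C$ and
forms $a,\phi$ on $\Sigma$ of degrees $p,p-1$, let $[a,\phi]_\beta$ be the
$p$-form on the open collar with multivector density
\[
r^{\beta-1}\big(\bar a-r\partial_r\wedge\bar\phi\big)\,|dr| .
\]
Since $\bar a$ and $\bar\phi$ do not depend on $r$, taking the divergence
gives
\begin{equation}\label{div}
\delta[a,\phi]_\beta=[\delta_\Sigma a-\beta\phi,\,-\delta_\Sigma\phi]_\beta .
\end{equation}

\begin{lemma}\label{extension}
If $(a,\phi)$ is a boundary datum, then $\cU=[a,\phi]_\nu$ is coclosed. As a
tractor it is smooth on the collar, and $\cU|_\Sigma=(a,\phi)$.
\end{lemma}

\begin{proof}
Comparing~\eqref{div} with~\eqref{datum} gives $\delta\cU=0$. Let $\sharp$
raise indices with $g$. For any $k$-form $u$, with $A=r^{w+k}u$,
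\begin{equation}\label{bar}
\bar u=r^{2k-n-1}u^\sharp\,\vol_g=r^{\nu-1}A^\sharp\,\vol_g .
\end{equation}
So for $u=\cU$ the two forms in~\eqref{slots} correspond, through $g$, to
$(\bar a-r\partial_r\wedge\bar\phi)|dr|$ and $\bar\phi\,|dr|$. They are
smooth, and they restrict to $a$ and $\phi$ because
$\vol_g=\vol_{g_\Sigma}|dr|$ along~$\Sigma$.
\end{proof}

\section{Higher form Proca equations}\label{solutions}

We now prove the main theorem, translate it to ordinary forms, and then treat
the weights at which the series~\eqref{K} has a pole.

\subsection{The solution generating operator}

\begin{theorem}\label{main}
Let $\A_0\in\Gamma\cT^k[w]$ and suppose that $N\notin\{1,\dots,\ell\}$.
\begin{enumerate}[\upshape(a)]
\item Let $w\neq-k,k-n$. Then $\Pi K_\ell\A_0$ satisfies the tractor Proca
equations to order $\ell$, and over $M^+$
\begin{equation}\label{product}
\Pi K_\ell\A_0=\frac{\delta d}{\mu_0}
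\prod_{j=1}^\ell\frac{\delta d-\mu_j}{j(N-j)}\ \pi\A_0 .
\end{equation}
If $\A_0|_\Sigma$ is a boundary datum, then
$(\Pi K_\ell\A_0)|_\Sigma=\A_0|_\Sigma$.
\item Let $w$ be arbitrary and let $\A_0|_\Sigma$ be a boundary datum. Then
Problem~\ref{prob} has a solution of order $\ell$ near $\Sigma$, and every
such solution is $K_\ell\A_0+O(\sigma^{\ell+1})$.
\end{enumerate}
In particular, if $N\notin\mathbb Z_{\geq1}$ and $w\neq-k,k-n$, then
$\Pi\,\KK\,\A_0$ solves Problem~\ref{prob} to infinite order for every
extension $\A_0$ of the datum.
\end{theorem}

\begin{proof}
Lemma~\ref{cone}(i) gives $x^{j+1}y^{j+1}=(L-\mu_j)x^jy^j$. So,
by~\eqref{gap}, the sums in~\eqref{K} and~\eqref{newton} agree term by term,
and $K_\ell=P_\ell$. Lemma~\ref{interp} applies by~\eqref{triangular}.

We begin with (b). Take $\cU$ from Lemma~\ref{extension}, so that
$\cU-\A_0\in F_1$. By Lemma~\ref{cone}(ii), $L$ preserves coclosed forms, so
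$P_\ell\cU$ satisfies~\eqref{constraints}. By Lemma~\ref{interp} it
satisfies~\eqref{wave} and has the required boundary value. The same Lemma
shows that every solution is congruent to $P_\ell\A_0$ modulo $F_{\ell+1}$.

For (a), Lemma~\ref{cone}(iii) gives $\Pi K_\ell\A_0=P_\ell\Pi\A_0$, and
$\Pi\A_0=\mu_0^{-1}\delta d\,\pi\A_0$ is coclosed. This
proves~\eqref{product} and, as before, \eqref{wave} and~\eqref{constraints}.
If $\A_0|_\Sigma$ is a boundary datum, then modulo $F_1$
\[
P_\ell\Pi\A_0\equiv\Pi\A_0\equiv\Pi\,\cU=\mu_0^{-1}L\,\cU\equiv\cU\equiv\A_0 .
\]
Finally $\Pi(K_{\ell+1}-K_\ell)\A_0\in F_{\ell+1}$ by~\eqref{K}
and~\eqref{triangular}, which gives the last assertion.
\end{proof}

This completes the proof of~\cite[Theorem~5.16]{GLW}. The rest of the paper
records what else the method gives.

\begin{remark}
Part (b) covers true forms, $w=-k$, of degree $k\geq n/2$. It also covers the
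weight $w=k-n$ of~\cite[Theorem~5.28]{GLW}. There the datum is a pair of
coclosed forms, and we do not need them to be coexact, as is assumed
in~\cite[Section~4.4.3]{GLW}. The extension $\A_0$ in (b) is arbitrary. So (b)
contains the formula $\KK q_WA_0$ of~\cite{GLW}, in which $q_W$ is a splitting
operator, whenever $q_WA_0$ restricts to the datum.
\end{remark}

\subsection{The product solution}

\begin{corollary}\label{forms}
Let $w\neq-k,k-n$ and $N\notin\{1,\dots,\ell\}$. Let $A_0$ be a smooth
$k$-form on $M$ extending a $k$-form $a$ on $\Sigma$, and put
\[
u=\frac{\delta d}{\mu_0}\prod_{j=1}^\ell\frac{\delta d-\mu_j}{j(N-j)}\
\big(r^{-w-k}A_0\big).
\]
Then $r^{w+k}u$ is smooth on $M$ with boundary value $a$, and
\[
\delta u=0,\qquad r^{w+k}(\delta d-m^2)u=O(r^{\ell+1}).
\]
\end{corollary}

\begin{proof}
Let $\phi_0$ extend $\nu^{-1}\delta_\Sigma a$, and let $\A_0$ be the pair
$(A_0,\phi_0)$ for $g$. Then $\pi\A_0=r^{-w-k}A_0$ by~\eqref{change}. Apply
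Theorem~\ref{main}(a) and read off the first entry of~\eqref{slots}.
\end{proof}

\begin{remark}[Solutions of the second kind]
Since $\mu_N=\mu_0$, Lemma~\ref{cone}(i) gives $y\sigma^N\A=\sigma^Ny\A$ for
$\A$ of weight $w-N=-n-w$. By Lemma~\ref{cone}(ii), multiplication by
$\sigma^N$ preserves~\eqref{constraints}. So Theorem~\ref{main} at weight
$-n-w$ provides the solutions of weight $w$ with leading behaviour $\sigma^N$.
This is the scale duality of~\cite[Theorem~5.18]{GLW}.
\end{remark}

\subsection{Log solutions}
The next result solves~\cite[Problems~5.22 and~5.25]{GLW} for $h_0\geq2$,
with no restriction on the mass. Our formula differs from the one used there.

\begin{theorem}\label{logs}
Let $N\in\mathbb Z_{\geq1}$ and let $\A_0$ extend a boundary datum. Near
$\Sigma$, the tractor Proca equations have a formal solution
$\A'+\sigma^N\log r\,\A''$ of infinite order, where $\A'$ and $\A''$ are power
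series in $\sigma$ with smooth coefficients, and
\[
\A'|_\Sigma=\A_0|_\Sigma,\qquad
\A''|_\Sigma=-\frac{(y^N\A_0)|_\Sigma}{N!\,(N-1)!}.
\]
A solution of infinite order without log terms exists if and only if
$(y^N\A_0)|_\Sigma=0$.
\end{theorem}

\begin{proof}
Put $G_j=F_j+(\log r)F_j$. For $\cC\in F_j$, Lemma~\ref{cone}(i) shows that
$r^{-\epsilon}(L-\mu_{j+\epsilon})r^\epsilon\cC$ lies in $F_{j+1}$. It is a
polynomial in $\epsilon$, and differentiating at $\epsilon=0$ gives
\begin{equation}\label{logrule}
(L-\mu_j)(\log r\,\cC)\equiv(2j-N)\,\cC\pmod{G_{j+1}}.
\end{equation}
Hence $L$ preserves $G_j$, and $(L-\mu_j)^2G_j\subset G_{j+1}$.

Take $\cU=[a,\phi]_\nu$ from Lemma~\ref{extension}, and consider the error
\[
f=(L-\mu_0)P_{N-1}\cU=\frac{x^Ny^N\cU}{((N-1)!)^2}\in F_N .
\]
As $\mu_N=\mu_0$, the operator $x^Ny^N=\prod_{j=1}^N(L-\mu_j)$ maps $F_1$ to
$F_{N+1}$. So $y^N\cU$ and $y^N\A_0$ agree along $\Sigma$.

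We cancel $f$ by a coclosed log term. Note that $f$ is obtained from $\cU$ by
a polynomial in $\delta d$ whose constant term is a multiple of $\mu_0$. Also
$\mu_0\cU=(w+k)\,\delta[0,a]_\nu$ by~\eqref{div}. Therefore $f=\delta B$,
where $r^{w+i}B$ is smooth for some integer $i$. Taylor expansion of the
multivector densities writes $f$ and $B$ as series of terms $f_j$ and $B_j$ of
the shape $[\,\cdot\,,\cdot\,]_{\nu+j}$, $j\in\mathbb Z$. By~\eqref{slots}
and~\eqref{bar}, the series for $f$ starts at $j=N$, and $f-f_N\in F_{N+1}$.
By~\eqref{div}, $f_N=\delta B_N$. Writing $B_N=[b,\psi]_{\nu+N}$, set
\[
e=\delta(\log r\,B_N)=\log r\,f_N-[\psi,0]_{\nu+N}\in G_N .
\]
Then $\cV=P_{N-1}\cU-e/N$ is coclosed, and $(L-\mu_0)\cV\in G_{N+1}$
by~\eqref{logrule}. For $\ell\geq N$ put
\[
\A^{(\ell)}=\prod_{j=N+1}^\ell\Big(\frac{L-\mu_j}{\mu_0-\mu_j}\Big)^2\,\cV .
\]
This is coclosed and satisfies $(L-\mu_0)\A^{(\ell)}\in G_{\ell+1}$. Each
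factor differs from $1$ by a multiple of $L-\mu_0$, so
$\A^{(\ell+1)}-\A^{(\ell)}\in G_{\ell+1}$. We thus obtain a formal solution
congruent to $\cV$ modulo $G_{N+1}$, which has the stated boundary values.

If $(y^N\A_0)|_\Sigma=0$, then $f\in F_{N+1}$ and we may omit $e$. Conversely,
a smooth solution of order $N$ is congruent to $P_{N-1}\cU$ modulo $F_N$, by
Lemma~\ref{interp}. Since $(L-\mu_0)F_N\subset F_{N+1}$, this forces
$f\in F_{N+1}$.
\end{proof}

\section{Obstructions of odd order}

In~\cite[Theorem~6.1]{GLW} it is also asserted that no log terms are needed
when $N$ is odd. We prove this under a restriction, and then show that some
restriction is necessary.

\begin{proposition}\label{parity}
Let $N$ be a positive odd integer, and suppose that $n$ is even or $N<n$. Then
the obstruction $(y^N\A_0)|_\Sigma$ of Theorem~\ref{logs} vanishes.
\end{proposition}

\begin{proof}
One can choose $r$ and the collar so that $g=dr^2+h_r$. The Taylor series of
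$h_r$ then has no odd terms if $n$ is even, and none of order less than $n$ if
$n$ is odd~\cite[Chapter~4]{FG}. So $g$ is invariant under $r\mapsto-r$ modulo
$O(r^{N+2})$, and by~\eqref{bar} so is $r^c\cU$, where $c=w+k$. The operator
\[
r^c\,\delta d\,r^{-c}=\big(r\delta_g+\nu\,\iota_g(dr)\big)
\big(rd-c\,\varepsilon(dr)\big)
\]
preserves this property. Hence $r^cf$ has it, where $f\in F_N$ is the error in
the proof of Theorem~\ref{logs}. By~\eqref{slots},
$r^cf=r^N(a'-r\,dr\wedge\phi')$ for smooth tangential forms $a'$ and $\phi'$.
Since $N$ is odd, both must vanish along $\Sigma$. Thus $f\in F_{N+1}$.
\end{proof}

\begin{remark}
The conclusion can fail for $N=n=3$. Consider the Riemannian AdS
soliton~\cite{HM}
\[
g^o=r^{-2}\Big(\frac{dr^2}{1-r^3}+(1-r^3)\,d\theta^2+dz_1^2+dz_2^2\Big),
\]
a Poincar\'e--Einstein metric on the product of a disc and a torus. Take $k=1$
and $w=0$, so that $m^2=2$ and $h_0=4$. Every form $q(r)\,dz_1$ is coclosed,
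and $\delta d(q\,dz_1)=r^2((1-r^3)q')'\,dz_1$. The form $u=r^{-1}dz_1$ has
boundary datum $(dz_1,0)$, and
\[
(\delta d-2)u=r^2dz_1\in F_3\setminus F_4 .
\]
A smooth solution of order $3$ with this datum would be congruent to $u$
modulo $F_3$, by Lemma~\ref{interp}. Since $(L-2)F_3\subset F_4$, there is no
such solution.
\end{remark}

\end{document}
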